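\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem*{TA}{Theorem A}
\newtheorem*{TB}{Theorem B}
\newtheorem*{TC}{Theorem C}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{fact}[thm]{Fact}
\newtheorem{conv}[thm]{Notation and conventions}
\newtheorem{org}[thm]{Organization}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Pa}{$\Pi$-algebra}
\newcommand{\pis}{\pi_{\ast}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_{p}}
\newcommand{\DD}{\mathbb D}
\newcommand{\bu}{_{\bullet}}
\newcommand{\dg}[1]{\langle #1\rangle}
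\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Sect}{\operatorname{Sect}}
\newcommand{\pd}{\operatorname{pd}}

\begin{document}
\title{Realization spaces of simplicial resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that a simplicial resolution of $\pis X$ of dimension at most $d$ has a $(1-d)$-connected space of topological realizations, extend this to diagrams, and show that the bounds are optimal. Free resolutions are the case $d=0$.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a pointed connected space, and let $\pis X$ be its \Pa: the homotopy groups with their primary operations. A \emph{resolution} of $\pis X$ is an acyclic augmented simplicial \Pa\ $A\bu\to\pis X$. A \emph{realization} of it is an augmented simplicial space $W\bu\to X$ together with an isomorphism $\pis W\bu\cong A\bu$ over $\pis X$. The realizations form a space (\S\ref{dreal}), whose paths are levelwise weak equivalences over $X$ inducing the identity of $A\bu$.

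Blanc proved in \cite[Theorem A]{B} that a realization exists when $A\bu$ is \emph{free}, meaning that the $A_n$ have bases preserved by the degeneracies. This was carried over to other model categories in \cite{B2} and by Blanc, Johnson and Turner in \cite[Theorem A]{BJT}. The latter authors also connect their realizations of any two CW resolutions by a zigzag of split weak equivalences, along which the algebraic resolution is allowed to vary \cite[Theorem B]{BJT}.

Our purpose is to determine how far the freeness hypothesis can be relaxed, and when the realization is unique. Both answers are given by the \emph{dimension} of $A\bu$: the supremum of the Andr\'e--Quillen dimensions of the $A_n$ relative to their degenerate parts (\S\ref{dsdim}). Free resolutions have dimension $0$.

\begin{TA}
The space of realizations of a resolution $A\bu\to\pis X$ of dimension $\leq d$ is $(1-d)$-connected. In particular, a realization exists if $d\leq2$, and it is unique if $d\leq1$.

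More generally, for a diagram of spaces indexed by a simplicial set of dimension $\leq m$, the space of realizations of any diagram of such resolutions is $(1-d-m)$-connected.
\end{TA}

The dimension can usually be read off from the individual \Pa s $A_n$:

\begin{TB}
The dimension of a simplicial \Pa\ $A\bu$ is either $\sup_n\dim A_n$ or infinite. It equals $\sup_n\dim A_n$ if the degree $1$ part of $A\bu$ is a constant simplicial group, or is a free group in each simplicial dimension.
\end{TB}

Thus \emph{every} resolution by simply connected \Pa s of dimension $\leq2$ is realizable; the \Pa\ of a product of three simply connected spheres is an example of an allowed term. Likewise, every resolution by free \Pa s is uniquely realizable, with no condition on the degeneracies or on $\pi_1$. None of the bounds can be improved:

\begin{TC}
For all $d,m\geq0$ with $d+m\leq3$ there is a diagram as in Theorem A, of simply connected spaces and \Pa s, whose space of realizations is not $(2-d-m)$-connected. In particular, some resolution of dimension $3$ has no realization.
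\end{TC}

For a free resolution we also describe all homotopy groups of the space of realizations (\S\ref{chom}), and show that the realization of maps in \cite[\S3]{B} is part of an equivalence of categories (\S\ref{cmaps}). For simplicial \Pa s of dimension $\leq2$ which need not be acyclic, realizability turns out to depend only on the weak homotopy type (\S\ref{cinv}).

The proof of Theorem A uses the spiral sequence of Dwyer, Kan and Stover \cite{DKS}, in the form given by Pstr\k{a}gowski \cite{P}. Our tower is a relative variant of that of Blanc, Dwyer and Goerss \cite{BDG}, whose work already implies that a single \Pa\ of dimension $\leq 2$ is realizable. Balderrama and Pstr\k{a}gowski \cite{BP} extend that obstruction theory to non-discrete objects and to diagrams. The point here is that, for a resolution, the infinite-dimensional indexing category $\Delta^{op}$ costs no connectivity.

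\begin{conv}
We work in $\infty$-categories \cite{L}, so diagrams are homotopy coherent, and limits, colimits and fibers are homotopy invariant. A space is $(-1)$-connected if it is non-empty, and $c$-connectedness is no condition for $c\leq-2$. A map is \emph{$k$-connected} if its fibers are $(k-1)$-connected, and \emph{onto} if it is $0$-connected. The degree $q$ part of a \Pa\ $\Lambda$ is written $\Lambda\dg q$, and $\Lambda$ is \emph{simply connected} if $\Lambda\dg1$ is trivial.
\end{conv}

\begin{org}
Section \ref{sback} contains background and the definition of dimension. In section \ref{sreal} we prove Theorem A (a case of Theorem \ref{tmain}) and its corollaries. Section \ref{sdeg} is algebraic, and proves Theorem B (=Theorem \ref{tdim}). In section \ref{sex} we construct the examples for Theorem C (=Theorem \ref{tsharp}).
\end{org}

\section{Simplicial objects and dimension}\label{sback}

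We begin by recalling the setting of \cite{P}.

\begin{defn}
Let $\cP$ be the $\infty$-category of product-preserving presheaves of spaces on the $\infty$-category of finite wedges of spheres $S^q$ ($q\geq1$). Let $\cA$ be defined in the same way from the homotopy category of such wedges. Then $\cA$ is the $\infty$-category underlying simplicial \Pa s, and its discrete objects are the \Pa s. Restriction $u:\cA\to\cP$ has a left adjoint $\tau$.

For $N$ in $\cP$ or $\cA$, put $N\dg q:=N(S^q)$; this is a group object in spaces. Limits, sifted colimits and connectivity are all determined on the $N\dg q$. A pointed connected space $X$ defines $\nu X:=\Map_\ast(-,X)\in\cP$.
\end{defn}

\begin{fact}[\cite{P}]\label{fspiral}
(a) The unit $N\to u\tau N$ is onto, and its fiber in degree $q$ is naturally the classifying space $\mathrm B(N\dg{q+1})$.

(b) The functor $\nu$ is fully faithful, $\tau\nu X\cong\pis X$, and $N$ lies in the image of $\nu$ if and only if $\tau N$ is discrete.
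\end{fact}

Part (a) is the spiral fiber sequence. In \cite{P} the image of $\nu$ is described by requiring the maps $N\dg{q+1}\to\Omega N\dg q$ to be equivalences, which by (a) is the condition in (b).

\begin{lemma}\label{ltau}
The functor $\tau$ preserves $k$-connected maps for $k\geq0$, and detects equivalences.
\end{lemma}

\begin{proof}
By \ref{fspiral}(a), $\tau$ does not change $\pi_0$, so we need only consider a map $f$ which is onto. If $F$ and $F'$ are the fibers of $f$ and $\tau f$, we obtain fiber sequences $\mathrm B(F\dg{q+1})\to F\dg q\to F'\dg q$ in which the second map is onto. So $F'$ is at least as highly connected as $F$. If $F'$ is contractible, then $F\dg q\simeq\mathrm B(F\dg{q+1})$ for all $q$, and hence $F$ is contractible.
\end{proof}

\begin{defn}
Let $f:B'\to B$ be a map in $\cA$, and $T$ a \emph{module} over $\Lambda=\pi_0B$, that is, an abelian group object in \Pa s over $\Lambda$. Let $K(T,j)\to\Lambda$ be the associated Eilenberg--Mac Lane object. Consider the space of maps $B\to K(T,j)$ over $\Lambda$ equipped with a nullhomotopy on $B'$. Its $i$-th homotopy group is the Andr\'e--Quillen cohomology group $H^{j-i}(f;T)$.

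The \emph{dimension} $\dim f$ is the least $d\geq0$ (possibly $\infty$) such that $H^j(f;T)=0$ for all $T$ and all $j>d$. We put $\dim B:=\dim(0\to B)$.
\end{defn}

\begin{lemma}\label{llift}
If $\dim f\leq d$ and $g$ is a $c$-connected map in $\cA$ with $c\geq2$, then the space of lifts in any square from $f$ to $g$ is $(c-1-d)$-connected.
\end{lemma}

\begin{proof}
Pull $g$ back to the target $B$ of $f$, and form its relative Postnikov tower. The stages are pulled back from zero sections $\Lambda\to K(T_i,i+1)$, for modules $T_i$ with $i\geq c$ (see \cite{BDG,P} and \cite[\S7.2.2]{L}). The obstruction to lifting through stage $i$ lies in $H^{i+1}(f;T_i)$. If it vanishes, $\pi_r$ of the space of choices is $H^{i-r}(f;T_i)$. So that space is $(i-1-d)$-connected. Finally, the limit of a tower which starts at a point and has $e$-connected fibers is $e$-connected.
\end{proof}

\begin{defn}\label{dsdim}
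For a simplicial object $B\bu$ in $\cA$, let $L_nB$ and $M_nB$ be its latching and matching objects, formed in $\cA$. Its \emph{dimension} is
$$\dim B\bu:=\sup_n\ \dim(L_nB\to B_n).$$
We write $Z_nB$ for the fiber of $B_n\to M_nB$. A map $B\bu\to C\bu$ is a \emph{hypercover} if each $B_n\to C_n\times_{M_nC}M_nB$ is onto. A hypercover is onto in each simplicial dimension, and its fiber is a hypercover of the point.
\end{defn}

\begin{example}\label{ehyp}
If $A\bu$ is a free simplicial \Pa, then $A_n$ is the coproduct of $L_nA$ with the free \Pa\ on the nondegenerate generators, so $\dim A\bu=0$.

Any resolution $A\bu\to\pis X$ is a hypercover of the constant object, since it is a trivial Kan fibration in each degree. For any simplicial \Pa\ $A\bu$, the map to the constant object on its colimit $|A\bu|\in\cA$ is a hypercover, since each $A\bu\dg q$ is a Kan complex.
\end{example}

\begin{prop}\label{psect}
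Let $J$ be a simplicial set of dimension $\leq m$, and $p:E\to B$ a map of $J$-diagrams of simplicial objects in $\cA$, with fiber $D$. Let $c\geq2$. Suppose that at each vertex of $J$:
\begin{enumerate}
\item $\dim B\bu\leq d$;
\item each $E_n\to B_n$ is $c$-connected;
\item $\Omega^cD\bu$ is a hypercover of the point.
\end{enumerate}
Then the space $\Sect(p)$ of sections of $p$ is $(c-1-d-m)$-connected.
\end{prop}

\begin{proof}
Work first at one vertex. We show by induction on $n$ that $D_n\to M_nD$ is $c$-connected. The object $M_nD$ is built from a point by base changes of the maps $D_i\to M_iD$ with $i<n$, one for each proper face of the $n$-simplex. It is therefore $(c-1)$-connected, as is $D_n$. By (3), $D_n\to M_nD$ is surjective on $\pi_c$, which completes the induction.

Comparing fibers over $B_n$, we see that $\mu_n:E_n\to B_n\times_{M_nB}M_nE$ is $c$-connected, with fiber $Z_nD$.

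For any $B'\bu\to B\bu$, the space of lifts to $E\bu$ is the limit of a tower whose $n$-th fibers are spaces of lifts of $L_nB'\to B'_n$ against $\mu_n$ \cite[\S A.2.9]{L}. By Lemma \ref{llift} it is $(c-1-d)$-connected if $\dim B'\bu\leq d$.

Now $\Sect(p)$ is the limit, over the twisted arrow construction of $J$, of the spaces of lifts of $B(i)\to B(j)$ to $E(j)$. This is \cite[Proposition 5.1]{GHN} when $J$ is a simplex, and follows in general by gluing simplices. The twisted arrow construction is the edgewise subdivision of $J$, so it has dimension $\leq m$. Taking the limit over it thus lowers connectivity by at most $m$.
\end{proof}

\section{Realizing resolutions}\label{sreal}

We now approximate the space of realizations by a tower of section spaces.

\begin{defn}\label{dreal}
Let $I$ be a simplicial set, $N\in\Fun(I,\cP)$, and $\varphi:B\to\tau N$ a map in $\Fun(I,\cA)$. The \emph{space of realizations} $\cR(\varphi)$ is the fiber over $\varphi$ of the map of maximal $\infty$-groupoids
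$$\tau:\ (\Fun(I,\cP)_{/N})^{\simeq}\longrightarrow(\Fun(I,\cA)_{/\tau N})^{\simeq}.$$
If $N=\nu Y$ and $B$ is discrete, then by \ref{fspiral}(b) this is the space of $I$-diagrams of pointed connected spaces $W\to Y$ with an isomorphism $\pis W\cong B$ over $\pis Y$. In Theorem A we have $I=J\times\Delta^{op}$, and $Y$ is constant in the simplicial direction.
\end{defn}

\begin{lemma}\label{lstep}
Suppose that $\varphi$ is objectwise onto, with fiber $F$. Put $N':=N\times_{u\tau N}uB$, and let $p:\tau N'\to B$ be adjoint to the second projection.
\begin{enumerate}
\item The map $p$ is $2$-connected, and its fiber $D$ satisfies $\Omega^2D\dg q\simeq F\dg{q+1}$ as $I$-diagrams.
\item There is a natural map $\cR(\varphi)\to\Sect(p)$ whose fiber over a section $s:B\to\tau N'$ is $\cR(s)$. The map $\cR(s)\to\cR(\varphi)$ is composition with $N'\to N$.
\end{enumerate}
\end{lemma}

\begin{proof}
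By adjunction, $\varphi p$ is $\tau$ of the projection $N'\to N$.

(1) The projection $N'\to uB$ factors as $N'\to u\tau N'\to uB$. It is a base change of the unit of $N$, so it is onto, with fiber $\mathrm B(N\dg{q+1})$ in degree $q$. Hence $p$ is onto, and there is a fiber sequence
$$\mathrm B(N'\dg{q+1})\longrightarrow\mathrm B(N\dg{q+1})\longrightarrow D\dg q .$$
The second map is a base change of the unit of $N'$, so it is onto and $D$ is connected. The first map is induced by $N'\to N$, which is onto with fiber $F$. Thus $\Omega D\dg q\simeq\mathrm B(F\dg{q+1})$.

(2) Lifting a map $Q\to N$ to $N'$ is the same as giving a map $\tau Q\to B$ over $\tau N$. So $\cR(\varphi)$ is the space of those $Q\to N'$ for which $\tau Q\to\tau N'\to B$ is an equivalence. Similarly, $\Sect(p)$ is the space of those objects over $\tau N'$ whose composite to $B$ is an equivalence. The functor $\tau$ maps the first space to the second, and its fibers are the $\cR(s)$ by definition.
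\end{proof}

\begin{defn}\label{dtower}
A section of $p$ is again onto, with fiber $\Omega D$, so the construction can be repeated. Put $(N^0,\varphi^0)=(N,\varphi)$. Given $(N^k,\varphi^k)$, form $N^{k+1}=(N^k)'$ and $p^k:\tau N^{k+1}\to B$, and let $\varphi^{k+1}$ be a section of $p^k$.

Let $\cR_k$ be the space of such sequences $(\varphi^1,\dots,\varphi^k)$. Then $\cR_0$ is a point, and the fibers of $\cR_{k+1}\to\cR_k$ are the spaces $\Sect(p^k)$. By induction from Lemma \ref{lstep}(1), $\varphi^k$ is $k$-connected, $p^k$ is $(k+2)$-connected, and the fiber $D^k$ of $p^k$ satisfies
\begin{equation}\label{eloop}
\Omega^{k+2}D^k\dg q\simeq F\dg{q+k+1}.
\end{equation}
\end{defn}

\begin{prop}\label{pconv}
If $\varphi$ is objectwise onto, then $\cR(\varphi)\simeq\lim_k\cR_k$.
\end{prop}

\begin{proof}
Lemma \ref{lstep}(2) gives compatible maps $\cR(\varphi)\to\cR_k$ with fibers $\cR(\varphi^k)$. We must show that $\lim_k\cR(\varphi^k)$ is contractible for every infinite sequence $(\varphi^k)$.

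Put $N^\infty=\lim N^k$. The map $N^{k+1}\to N^k$ is a base change of $u\varphi^k$, so it is $k$-connected. Hence so are $N^\infty\to N^k$ and, by Lemma \ref{ltau}, $\tau N^\infty\to\tau N^k$. It follows that both $\tau N^\infty$ and $B$ map to $\lim\tau N^k$ by equivalences. Therefore $\lim\cR(\varphi^k)$ is the space of maps $Q\to N^\infty$ which $\tau$ takes to equivalences. By Lemma \ref{ltau} these are the equivalences to $N^\infty$, which form a contractible space.
\end{proof}

\begin{thm}\label{tmain}
Let $J$ be a simplicial set of dimension $\leq m$, and $N$ a $J$-diagram of simplicial objects in $\cP$. Suppose that, at each vertex of $J$, $\varphi:B\to\tau N$ is a hypercover and $\dim B\bu\leq d$. Then $\cR(\varphi)$ is $(1-d-m)$-connected.
\end{thm}

\begin{proof}
The fiber $F$ of $\varphi$ is a hypercover of the point at each vertex. By \eqref{eloop}, Proposition \ref{psect} applies to $p^k$ with $c=k+2$. So the fibers of $\cR_{k+1}\to\cR_k$ are $(k+1-d-m)$-connected for all $k\geq0$. Now apply Proposition \ref{pconv}.
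\end{proof}

Theorem A follows by \S\ref{ehyp} and \S\ref{dreal}. For free resolutions the tower gives more:

\begin{cor}\label{chom}
Let $A\bu\to\pis X$ be a free resolution with kernel $K\bu$, and let $T_n$ be the graded set of nondegenerate generators of $A_n$. Its space of realizations $\cR$ is simply connected. For $i\geq2$, $\pi_i\cR$ is the limit of a tower of surjections of abelian groups, starting from $0$, with successive kernels
$$\prod_{t\in T_n}(Z_nK)\dg{|t|+i-1},\qquad n=0,1,2,\dots$$
\end{cor}

\begin{proof}
In the proof of Proposition \ref{psect}, $\Sect(p^k)$ is the limit of a tower with $n$-th fiber $\prod_{t\in T_n}(Z_nD^k)\dg{|t|}$. The object $Z_nD^k$ is $(k+1)$-connected. By \eqref{eloop}, its degree $q$ part is thus an Eilenberg--Mac Lane space with $\pi_{k+2}=(Z_nK)\dg{q+k+1}$. So $\Sect(p^k)$ has homotopy only in dimension $k+2$, given by the stated limit, and $(\cR_k)$ is the Postnikov tower of $\cR$.
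\end{proof}

\begin{cor}\label{cmaps}
The functor $\pis$ induces an equivalence between:
\begin{enumerate}
\item the homotopy category, for levelwise weak equivalences, of augmented simplicial spaces $W\bu\to X$ such that $\pis W\bu\to\pis X$ is a resolution of dimension $0$;
\item the category of pairs $(X,A\bu\to\pis X)$ with $A\bu$ a resolution of dimension $0$, in which a morphism is a homotopy class $X\to X'$ together with a compatible map $A\bu\to A'\bu$.
\end{enumerate}
\end{cor}

\begin{proof}
The functor is essentially surjective by Theorem A. Fix two objects $W\bu\to X$ and $W'\bu\to X'$, a map $g:X\to X'$, and a compatible $\psi:\pis W\bu\to\pis W'\bu$. The space of realizations of the $\Delta^1$-diagram $(g,\psi)$ is connected. It maps to the product of the realization spaces of the two ends, which is simply connected, so the fiber of this map is connected. That fiber is the space of maps $W\bu\to W'\bu$ over $g$ inducing $\psi$. Hence exactly one homotopy class of maps of augmented objects induces $([g],\psi)$.
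\end{proof}

By Theorem B, (1) includes all resolutions by wedges of spheres.

\begin{cor}\label{cinv}
If a simplicial \Pa\ of dimension $\leq2$ is weakly equivalent to $\pis Y\bu$ for some simplicial pointed connected space $Y\bu$, then it is isomorphic to $\pis W\bu$ for another such $W\bu$.
\end{cor}

\begin{proof}
Call it $A\bu$, and let $N$ be constant on $|\nu Y\bu|$. Since $\tau$ preserves colimits, $\tau N$ is constant on $|A\bu|$. Apply Theorem \ref{tmain} to the hypercover $A\bu\to\tau N$ of \S\ref{ehyp}, and use \ref{fspiral}(b).
\end{proof}

\section{Degeneracies and doubles}\label{sdeg}

To prove Theorem B we translate it into a statement about modules over group rings. For a complex $C$ of modules, $\pd C$ is the least $d\geq0$ with $\Ext^j(C,T)=0$ for all modules $T$ and all $j>d$. Derived base change does not increase $\pd$.

\begin{defn}
Regard a group $G$ as a \Pa\ concentrated in degree $1$. A $\Z G$-module $T$, placed in degree $q\geq1$, gives a split extension $G\ltimes T[q]$. For a \Pa\ $\Lambda$ over $G$, define the $\Z G$-module of \emph{indecomposables} $Q_q\Lambda$ by
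$$\Hom_{\Z G}(Q_q\Lambda,T)=\Hom_{/G}(\Lambda,G\ltimes T[q]).$$
If $\Lambda$ is free, this is the free module on its generators of degree $q$. We write $\mathbf Q_q$ for the left derived functor, from $\cA_{/G}$ to complexes of $\Z G$-modules. It preserves colimits and commutes with base change in $G$.
\end{defn}

\begin{lemma}\label{llin}
For $f:B'\to B$ in $\cA$ and $G=\pi_0B\dg1$, $\dim f$ is the supremum over $q$ of $\pd$ of the cofiber of $\mathbf Q_qf$.
\end{lemma}

\begin{proof}
A module over $\pi_0B$ concentrated in degree $q$ is just a $\Z G$-module $T$, and $H^j(f;T)$ is then $\Ext^j$ from that cofiber to $T$. An arbitrary module $T$ is the limit of its quotients $T/T_{>q}$, and the kernels in this tower are concentrated in single degrees. Suppose that cohomology with coefficients in these kernels vanishes above $d$. Then the same holds for each quotient, and the maps on $H^d$ are surjective. The Milnor sequence gives the vanishing for $T$.
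\end{proof}

\begin{defn}
Let $G\bu$ be a simplicial group, and $C\bu$ a simplicial object in which $C_n$ is a non-negative complex of $\Z G_n$-modules and the operators are semilinear. A subset $S\subseteq\{1,\dots,n\}$ determines a surjection $\sigma_S:[n]\to[|S|]$, with $\sigma_S(i)=\#\{s\in S: s\leq i\}$. Base change along $\sigma_S^\ast$ gives the \emph{cube of degeneracies}
$$S\longmapsto C^n_S:=\Z G_n\otimes^L_{\Z G_{|S|}}C_{|S|}.$$
Let $N_nC$ be its total cofiber. For a family $\cU$ closed under taking subsets, let $C^n_\cU$ be the colimit of the cube over $\cU$. Finally, let $\cU_n$ be the family of subsets of $\{1,\dots,2n\}$ which contain none of the pairs $\{2i-1,2i\}$.
\end{defn}

\begin{lemma}\label{lfold}
We have $\pd N_nC\leq\pd C^{2n}_{\cU_n}$. If $d=\sup_n\pd C_n$ and $e=\sup_n\pd N_nC$, then $d\leq e$, with equality when $e$ is finite.
\end{lemma}

\begin{proof}
Define $\delta:[n]\to[2n]$ by $\delta(i)=2i$. For $S\in\cU_n$ we have $\sigma_S\delta=\sigma_{\bar S}$, where $\bar S=\{\lceil s/2\rceil: s\in S\}$. The poset $\cU_n$ is the $n$-th power of $(\cdot\leftarrow\cdot\to\cdot)$. So the base change of $C^{2n}_{\cU_n}$ along $\delta^\ast$ is obtained from the cube $C^n$ by replacing an arrow $Y'\to Y$ with $Y\amalg_{Y'}Y$, in each direction in turn. The cofiber of $Y'\to Y$ is a natural retract of this pushout. Thus $N_nC$ is a retract of the base change, which proves the first claim.

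Adjoining to a family $\cU$ a minimal set $S$ outside it gives a map of colimits whose cofiber is a base change of $N_{|S|}C$. Starting from the empty family, we get $d\leq e$. Starting from $\cU_n$, we find that the cofiber of $C^{2n}_{\cU_n}\to C_{2n}$ has $\pd\leq e$. So $\pd C^{2n}_{\cU_n}\leq\max(d,e-1)$, and the first claim gives $e\leq\max(d,e-1)$.
\end{proof}

It remains to bound $e$ when the groups are free. We shall do this by embedding the iterated pushouts in free modules.

\begin{defn}\label{dadm}
A \emph{pair} $(G,M)$ consists of a group and a left module over it; maps of pairs are semilinear. Fix a prime $p$. For $c\geq1$ and a finite $p$-group quotient $P$ of $G$, the ring $R=(\Z/p^c)[P]$ is local, with nilpotent maximal ideal and residue field $\Fp$. We write $M_R=R\otimes_{\Z G}M$. By Nakayama's lemma:
\begin{enumerate}
\item[(a)] a map from an $R$-module to a free one which is injective after applying $\Fp\otimes_R-$ is split injective, with free cokernel.
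\end{enumerate}
Call $(G,M)$ \emph{admissible} if $G$ is free, $M$ embeds in a free $\Z G$-module, and $\Tor_1^{\Z G}(\Fp,M)=0$. In that case:
\begin{enumerate}
\item[(b)] $\pd M\leq1$, because $M$ is $\Z$-free and $\Z$ has a free $\Z G$-resolution of length $1$;
\item[(c)] $M_R$ is free, because $\Tor_1^R(\Fp,M_R)$ is a quotient of $\Tor_1^{\Z G}(\Fp,M)$;
\item[(d)] a non-zero element of $M$ survives in $M_R$ for all large $P$ and $c$, because free groups are residually finite $p$-groups.
\end{enumerate}
\end{defn}

For the groups alone, the next lemma combines familiar arguments on amalgams along retracts \cite{BE} and on $p$-group quotients \cite{S}. We need to carry the modules along.

\begin{lemma}\label{ldouble}
Let $(H,U)$ be a retract of an admissible pair $(G,M)$, and let $(\Gamma,D)$ be the \emph{double}: the ordinary pushout of two copies of $(G,M)$ along $(H,U)$. Then there is an exact sequence
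\begin{equation}\label{edouble}
0\to\Z\Gamma\otimes_HU\to(\Z\Gamma\otimes_GM)\oplus(\Z\Gamma\otimes_GM)\to D\to0.
\end{equation}
Suppose that $(\Gamma,D)$ maps to an admissible pair $(G',M')$, and that the induced maps $H_1(\Gamma;\Fp)\to H_1(G';\Fp)$ and $\Fp\otimes_\Gamma D\to\Fp\otimes_{G'}M'$ are injective. Then $(\Gamma,D)$ is admissible.
\end{lemma}

\begin{proof}
(i) The group $\Gamma=G\ast_HG$ acts on its Bass--Serre tree $\cT$. The first map in \eqref{edouble} has cokernel $D$. It is the boundary map of $\cT$ for a coefficient system with a copy of $U$ on each edge and a copy of $M$ on each vertex. Since $U\to M$ is injective, enlarging a subtree by one edge and one vertex leaves $H_1$ zero, and enlarges $H_0$ by an extension with quotient $M/U$. This proves exactness. It also shows that $D$ is the union of the subgroups $H_0(\cT')$ for finite subtrees $\cT'$, and that each of these has a finite filtration with quotients $M,M/U,\dots,M/U$.

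(ii) Let $r$ be the idempotent endomorphism of $(G,M)$ with image $(H,U)$. The finite $p$-group quotients $P$ to which $r$ descends are cofinal, since a kernel $K$ may be replaced by $K\cap r^{-1}K$. For such $P$, the image of $r$ on $(P,M_R)$ is $(P_0,U_{R_0})$, where $P_0=r(P)$ and $R_0=(\Z/p^c)[P_0]$. Let $(\bar\Gamma,\bar D)$ be the corresponding double, with tree $\bar\cT$. Step (i) applies to it too.

As $H$ is the fixed set of $r$, finitely many elements outside $H$ stay outside $P_0$ for large $P$. So a given finite subtree $\cT'$ maps to $\bar\cT$ locally injectively, and hence injectively, for large $P$. On filtration quotients, the induced map on $H_0$ is given by $M\to M_R$ and its direct summand $M/U\to M_R/U_{R_0}$. By \ref{dadm}(d), any non-zero $x\in D$ therefore survives in $\bar D$ for large $P$ and $c$. Any $\gamma\neq1$ in $\Gamma$ likewise survives in $\bar\Gamma$, since it either lies in $H$ or moves the base edge of $\cT$.

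(iii) The kernel of the fold map $\bar\Gamma\to P$ acts freely on $\bar\cT$. It is thus a finitely generated free normal subgroup of $p$-power index, so $\bar\Gamma$ is residually a finite $p$-group.

The map $R\otimes_{R_0}U_{R_0}\to M_R$ becomes injective over $\Fp$, because of the retraction. By \ref{dadm}(a) and (c), it is split injective with free cokernel. Hence $\bar D$ is free over $(\Z/p^c)[\bar\Gamma]$.

Consequently, given $\gamma$ or $x$ as in (ii), there is a finite $p$-group quotient $\rho:\Gamma\to P'$ such that $\rho(\gamma)\neq1$, or respectively such that $x$ survives in $D_{R'}$, where $R'=(\Z/p^c)[P']$.

(iv) Every homomorphism $\rho$ from $\Gamma$ to a finite $p$-group $P'$ extends over $G'$. Indeed, by induction on $|P'|$ it extends modulo a central subgroup $\Z/p$. This extension lifts to $P'$, since $G'$ is free. On $\Gamma$ the lift differs from $\rho$ by a homomorphism to $\Z/p$. That homomorphism extends over $G'$ by the hypothesis on $H_1$, and can be used to correct the lift.

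With (iii), this shows that $\Gamma\to G'$ is injective, so $\Gamma$ is free. It also gives maps $D_{R'}\to M'_{R'}$, which are injective by \ref{dadm}(a) and (c). So $D\to M'$ is injective, and $D$ embeds in a free $\Z\Gamma$-module. Finally, $\Tor_1^{\Z\Gamma}(\Fp,D)=0$ by \eqref{edouble}, Shapiro's lemma, and the injectivity of $\Fp\otimes_HU\to\Fp\otimes_GM$.
\end{proof}

\begin{prop}\label{pfree}
Let $(G\bu,M\bu)$ be a simplicial pair with each $G_n$ free and each $M_n$ projective. Then $\pd N_nM=0$ for all $n$.
\end{prop}

\begin{proof}
Let $\Delta_0\subset\Delta$ consist of the maps which preserve $0$. A functor $Y$ from $\Delta_0^{op}$ to pairs has all degeneracies, and all faces except $d_0$. Let $(\DD Y)_k$ be the double of $Y_{k+1}$ along $s_0:Y_k\to Y_{k+1}$, which has the retraction $d_1$.

Then $\DD Y$ is again a functor on $\Delta_0^{op}$. An operator $\alpha$ acts on $Y_k$ as before, and on both copies of $Y_{k+1}$ as the operator $\alpha^+$ with $\alpha^+(0)=0$ and $\alpha^+(i+1)=\alpha(i)+1$. Since $s_0s_0=s_1s_0$, we have maps
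$$(s_0,s_1):(\DD Y)_k\longrightarrow Y_{k+2}.$$

These satisfy the injectivity hypotheses of Lemma \ref{ldouble}. Both functors occurring there preserve pushouts, so it suffices to show that $V_{k+1}\oplus_{V_k}V_{k+1}\to V_{k+2}$ is injective for any functor $V$ from $\Delta_0^{op}$ to vector spaces. If $s_0a+s_1b=0$, then applying $d_1$ and $d_2$ gives $b=-a$ and $a=s_0d_1a$. So $(a,b)$ is zero in the pushout.

Thus $\DD$ preserves the property of being admissible in each dimension. Taking $Y=(G\bu,M\bu)$, we conclude that $(\DD^nY)_0$ is admissible for all $n$.

By induction on $n$, $(\DD^nY)_k$ is the colimit of the pairs $Y_{|S|+k}$ over $S\in\cU_n$. Here the $S$-th term maps to $Y_{2n+k}$ by the degeneracy corresponding to $S\cup\{2n+1,\dots,2n+k\}$, and $s_i$ acts on it as $s_{|S|+i}$. By \eqref{edouble}, each pushout of modules used is a homotopy pushout of derived base changes. So $M^{2n}_{\cU_n}$ is the derived base change to $G_{2n}$ of the module of $(\DD^nY)_0$, and has $\pd\leq1$ by \ref{dadm}(b). Lemma \ref{lfold} now gives first $e\leq1$, and then $e=d=0$.
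\end{proof}

\begin{thm}\label{tdim}
For a simplicial \Pa\ $A\bu$ we have $\dim A\bu\geq\sup_n\dim A_n$. Equality holds if $\dim A\bu$ is finite, or $A\bu\dg1$ is constant, or each $A_n\dg1$ is a free group.
\end{thm}

\begin{proof}
Put $G_n=A_n\dg1$. Fix $q$, and let $C_n=\mathbf Q_qA_n$, computed from the functorial free resolution of $A_n$. This is a complex of free $\Z G_n$-modules, strictly functorial in $[n]$. Since $\mathbf Q_q$ preserves colimits, $N_nC$ is the cofiber of $\mathbf Q_q(L_nA)\to\mathbf Q_qA_n$. The inequality and the first case of equality follow from Lemmas \ref{llin} and \ref{lfold}. If $G\bu$ is constant, $N_nC$ is a summand of $C_n$ by the Dold--Kan decomposition.

Finally, suppose that each $G_n$ is free and each $\dim A_n\leq d<\infty$. Replace $C_n$ by its truncation having the cokernel of the $(d+1)$-st differential in degree $d$, and zero above. Since $\pd C_n\leq d$, this is a quasi-isomorphic complex of projectives. Applying Proposition \ref{pfree} in each of the degrees $0,\dots,d$, we obtain $\pd N_nC\leq d$.
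\end{proof}

\section{Sharpness of the bounds}\label{sex}

Our examples are built from products of spheres, so we first estimate their dimension.

\begin{lemma}\label{lprod}
Let $P$ be a product of $d$ spheres and $V$ a wedge of spheres, both simply connected. Then $\dim\pis(P\times V)\leq d$.
\end{lemma}

\begin{proof}
Let $F=\pis S^a$ with $a\geq2$. It suffices to prove $\dim(\Lambda\times F)\leq\dim\Lambda+1$ for simply connected $\Lambda$. Choose a simply connected free resolution $B\bu\to\Lambda\times F$ and a lift $\iota\in B_0$ of the generator of $F$; write $\iota$ also for its degeneracies. The kernel $B'\bu$ of $B\bu\to F$ is a resolution of $\Lambda$.

On free simply connected \Pa s, $Q_q$ is the $q$-th homology of the corresponding wedge of spheres. By Whitehead's theorem we may choose a basis of $B_n$ consisting of $\iota$ and elements $t\in B'_n$. Then $B_n\to F$ is induced by a projection $S^a\vee V'\to S^a$. Its fiber is $V'\wedge(\Omega S^a)_+$, the wedge of spheres on the iterated Whitehead products $[\iota,[\iota,\dots[\iota,t]\dots]]$, including the $t$ themselves (cf.\ \cite{G}). On the homology of this fiber, $[\iota,-]$ is given up to sign by the action of the generator of $H_{a-1}\Omega S^a$. So $B'_n$ is free, and there are exact sequences, natural in $[n]$,
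$$0\to Q_{q-a+1}B'_n\xrightarrow{[\iota,-]}Q_qB'_n\to Q_qB_n/Q_qF\to0 .$$
Thus $\mathbf Q_q(\Lambda\times F)$ is the sum of $Q_qF$ and the cofiber of a map $\mathbf Q_{q-a+1}\Lambda\to\mathbf Q_q\Lambda$. Apply Lemma \ref{llin}.
\end{proof}

\begin{example}\label{ebundle}
For $d=0,1,2$ respectively, let $P=\ast,\ S^3,\ S^2\times S^2$ and $r=2,4,4$. Put $j=2-d$. Pull back the Hopf vector bundle of rank $r$ along the quotient map from $S^j\times P$ to the smash product $S^r$ of all its sphere factors. The resulting bundle $\xi$ has Stiefel--Whitney class $w_r(\xi)\neq0$. It is trivialized on $\{\ast\}\times P$ and on $S^j\times\{\ast\}$.

For $z\in S^j$, let $W_0(z)\to P$ be the fiberwise one-point compactification of $\xi$ over $\{z\}\times P$. \emph{This family of spaces over $P$ is not equivalent to a constant family.} Otherwise the sphere bundle of $\xi\oplus\mathbb R$ would be fiber homotopy trivial, forcing $w_r(\xi)=0$.

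Let $W\bu(z)\to P$ be the fiberwise smash product of $W_0(z)$ with the simplicial set $\Delta^1$, pointed at a vertex. Its fiber $V\bu$ has $V_n=\bigvee_{n+1}S^r$, and is simplicially contractible. The section at infinity and the inclusion of the fiber give isomorphisms of graded groups
$$A_n:=\pis P\times\pis V_n\ \cong\ \pis W_n(z),$$
natural in $[n]$ and $z$. These are isomorphisms of \Pa s. Indeed, $\xi$ is trivial on $\{z\}\times P^\vee$, where $P^\vee$ is the wedge of the factors of $P$, so the composite with the surjection $\pis(P^\vee\times V_n)\to A_n$ is induced by a map of spaces.

Thus $A\bu\to\pis P$ is a resolution, of dimension $\leq d$ by Lemma \ref{lprod} and Theorem \ref{tdim}. The map $z\mapsto W\bu(z)$ from $S^{2-d}$ to its space of realizations is not homotopic to a constant.
\end{example}

\begin{example}\label{ethree}
Let $P=S^3\times S^3\times S^3$, and let $X$ be the fiber of the map $P\to K(\Z,9)$ representing a generator of $H^9P$. The three spheres lift to $X$, so $\pis X\cong\pis P\times\pis K(\Z,8)$ as graded groups. The second projection is $\pi_8X\to\pi_8X/\mathrm{torsion}$. It is a map of \Pa s, because operations on classes of lower degree land in the image of the finite group $\pi_8(S^3\vee S^3\vee S^3)$. So the splitting holds as \Pa s.

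Choose a simply connected free resolution $F\bu\to\pis K(\Z,8)$ with $F_0=\pis S^8$. Then $A\bu=\pis P\times F\bu$ is a resolution of $\pis X$, of dimension $\leq3$ by Lemma \ref{lprod} and Theorem \ref{tdim}. Each of its terms is a realizable \Pa.

Suppose that $W\bu\to X$ is a realization. The minimal Sullivan model of $X$ has generators $x_1,x_2,x_3$ of degree $3$ and $y$ of degree $8$, with $dy=x_1x_2x_3$. The model of $W_0$ is obtained from it by adjoining one generator $z$ of degree $15$. For degree reasons $dz=\lambda y^2$. We have $\lambda\neq0$, because the Whitehead square of the generator of $\pis S^8$ has infinite order in $A_0$. But then $d^2z=2\lambda\,y\,x_1x_2x_3\neq0$, which is absurd. So this resolution has no realization.
\end{example}

\begin{thm}\label{tsharp}
For all $d,m\geq0$ with $d+m\leq3$, there is a diagram of simply connected resolutions of dimension $\leq d$, indexed by a finite simplicial set of dimension $m$, whose space of realizations is not $(2-d-m)$-connected.
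\end{thm}

\begin{proof}
The case $d=3$ is Example \ref{ethree}. For $d\leq2$ we use Example \ref{ebundle}, whose realization space $\cR$ receives an essential map from $S^j$, with $j=2-d$. This settles $m=0$.

For $1\leq m\leq j$, take the constant diagram on $\partial\Delta^{m+1}$. All arrows in a realization of it are equivalences, so its space of realizations is $\Map(S^m,\cR)$. This is not $(j-m)$-connected, since evaluation at a point of $S^m$ has a section and has fiber $\Omega^m\cR$.

For $m=j+1$, let $J$ be the cone on $\partial\Delta^{j+1}$, with terminal vertex $v$. The family $W_0(z)\to P$ is a $J$-diagram of spaces, with value $P$ at $v$. Resolve its homotopy by the constant simplicial object on $A_0$ over $\partial\Delta^{j+1}$, and by $A\bu$ at $v$, mapping the former to the latter by degeneracies. A realization $W'$ would give, in simplicial dimension $0$, equivalences
$$W_0(z)\xleftarrow{\ \simeq\ }W'_0(z)\xrightarrow{\ \simeq\ }W'_0(v)$$
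over $P$, coherently in $z$. The family $W_0(z)$ would then be constant, contrary to Example \ref{ebundle}.
\end{proof}

\begin{remark}
One question is left open: we do not know whether $\dim A\bu$ can be infinite while $\sup_n\dim A_n$ is finite. By Theorem \ref{tdim}, an example would need a non-constant degree $1$ part containing non-free groups. The question does not arise if only the face maps are to be realized. For semi-simplicial objects the latching objects are trivial and the matching objects are unchanged, so the proof of Theorem \ref{tmain} applies with $d=\sup_n\dim A_n$, whatever the fundamental groups.
\end{remark}

\end{document}
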